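\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newcommand{\BQ}{\mathbb{Q}}\newcommand{\BZ}{\mathbb{Z}}\newcommand{\BF}{\mathbb{F}}
\newcommand{\CO}{\mathcal{O}}\newcommand{\CH}{\mathcal{H}}\newcommand{\CM}{\mathcal{M}}
\newcommand{\CA}{\mathcal{A}}\newcommand{\CG}{\mathcal{G}}\newcommand{\CR}{\mathcal{R}}
\newcommand{\bD}{\mathbf{D}}\newcommand{\fn}{\mathfrak{n}}
\newcommand{\ov}{\overline}\newcommand{\pair}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\sgn}{sgn}\DeclareMathOperator{\lm}{lm}\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\res}{res}\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ind}{Ind}\DeclareMathOperator{\WD}{WD}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}\newtheorem{remark}[thm]{Remark}
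\numberwithin{equation}{section}

\begin{document}
\title{The local sign decomposition via a mod 2 index}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a direct proof of the local sign decomposition of Burungale, Kobayashi, Nakamura and Ota. An isotropic line in the Galois cohomology of a mod $p$ representation is labelled by the parity of a leading exponent in its $(\varphi,\Gamma)$-module. For the Bloch--Kato line, a mod $2$ index converts this parity into the root number. Neither the $p$-adic local Langlands correspondence nor Kato's local epsilon conjecture is used.
\end{abstract}
\maketitle

\section{Introduction}
The subject of this paper is the main theorem of \cite{BKNO}, which splits the Galois cohomology of a symplectic self-dual representation of rank two into two Lagrangian lines, labelled so as to record epsilon constants. We prove it by linear algebra on $(\varphi,\Gamma)$-modules.

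\subsection{Local sign decomposition}
\subsubsection{Set-up}
Let $p$ be an odd prime, $G=G_{\BQ_p}$ and $H^i(-)=H^i(G,-)$. Let $\chi$ be the cyclotomic character, of Hodge--Tate weight $1$, and $\omega$ its reduction. Characters of $G$ are viewed as characters of $\BQ_p^\times$, with $\chi(u)=u$ for units $u$. The letter $L$ denotes a finite extension of $\BQ_p$, with integers $\CO$, uniformizer $\varpi$ and residue field $\BF$.

A coefficient ring $R$ is either
\begin{itemize}
\item[i)] a complete Noetherian semi-local $\BZ_p$-algebra with finite residue fields, or
\item[ii)] a finite product of finite extensions of $\BQ_p$.
\end{itemize}
A \emph{pair} $(R,T)$ is a continuous representation of $G$ on a free $R$-module of rank two, with an identification $\wedge^2T=R(1)$. It is \emph{generic} if $H^0(T/\mathfrak mT)=0$ for all maximal ideals $\mathfrak m$.

Let $R$ be $\CO$ or $L$, and let $V=T[1/p]$ be de Rham. Its Hodge--Tate weights are $(k,1-k)$ with $k\ge1$. Let $\varepsilon(V)=\pm1$ be the epsilon constant of its Weil--Deligne representation $\WD(V)$, and put $\hat\varepsilon(T)=(-1)^{k-1}\varepsilon(V)$.

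\subsubsection{Main result}
\begin{thm}[Burungale--Kobayashi--Nakamura--Ota]\label{main}
Every generic pair has a decomposition
\[H^1(T)=H^1_+(T)\oplus H^1_-(T)\]
into free $R$-modules of rank one, such that:
\begin{enumerate}
\item[1)] both summands are Lagrangian for the Tate pairing;
\item[2)] every $R[G]$-linear map $T\to T'$ sends $H^1_\pm(T)$ into $H^1_\pm(T')$;
\item[3)] $H^1_\pm(T)\otimes_RR'=H^1_\pm(T\otimes_RR')$ for every continuous $\BZ_p$-algebra map $R\to R'$;
\item[4)] $H^1_{\rm f}(T)=H^1_{-\hat\varepsilon(T)}(T)$ whenever $T$ is de Rham.
\end{enumerate}
These properties characterize the decomposition. More precisely, 3) and 4) determine it for all pairs of type i) and all their base changes, and then 1) and 2) determine it for the remaining pairs.
\end{thm}

\begin{remark}
Over a field, the remaining pairs are those with a subcharacter congruent to $1$ (see \S\ref{ss:fields}). Properties 3) and 4) cannot determine the decomposition for them, since one may exchange the labels of all those which are not de Rham. So the uniqueness clause of \cite{BKNO} has to be read as above.
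\end{remark}

\subsection{Idea of the proof}
The proof in \cite{BKNO} constructs an involution of $H^1(T)$ in families. It uses the rank two case of Kato's local epsilon conjecture \cite{Nak,RJ} and Colmez's correspondence \cite{CoGL}, and through them the $p$-adic Kirillov model, Emerton's local-global compatibility and the density of crystalline points. Its uniqueness statement uses the Breuil--M\'ezard conjecture.

We start instead from the fact that isotropic lines lift uniquely from the residue field. So it is enough to label them modulo $p$, and to check 4) for one representation at a time. There are three steps.
\begin{itemize}
\item A line $\ell\subset H^1(\ov T)$ defines a lattice in the $(\varphi,\Gamma)$-module of $\ov T$, with leading exponents $a(\ell)$ and $1-a(\ell)$. For the two isotropic lines, $a(\ell)$ has opposite parities.
\item For the Bloch--Kato line, this parity is the mod $2$ index of a boundary value problem for $1-\varphi$ on an annulus. Passing to the differential equation of $V$ changes the index by $k-1$.
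\item The differential equation extends to the exterior of the annulus, and the index can then be counted. If $\WD(V)$ is irreducible, it is given by the central order of vanishing of an Artin $L$-function over $\BF_p(U)$.
\end{itemize}
No representation of $\mathrm{GL}_2(\BQ_p)$ and no modular form appears. Deformation rings enter only in the uniqueness statement.

\subsubsection*{Earlier work}
The link between congruent Bloch--Kato subgroups and root numbers was predicted by Mazur and Rubin \cite{MR}, and proved in tame Barsotti--Tate cases by Nekov\'a\v r \cite{Nek}. The rigidity of isotropic lines and the use of signed crystalline points for uniqueness are taken from \cite{BKNO}, where the labels for reducible representations are deduced from the theorem. The module $(1-\varphi)D^{\psi=1}$, its self-duality, and the comparison of $\gamma-1$ with multiplication by the variable are due to Fontaine, Cherbonnier and Colmez \cite{CC98,CoGL}; they also underlie \cite{Nak}. Ishida and Nakamura \cite{IN} reduce the local epsilon conjecture for a cyclotomic deformation to that of the differential equation, and Proposition~\ref{weights} is a mod $2$ counterpart. Marmora \cite{Mar} studies $p$-adic epsilon factors through fields of norms and a product formula, as we do in \S\ref{ss:irr}. The mod $2$ index goes back to Atiyah \cite{At} and Mumford \cite{Mu}, and polarized spaces were used to describe epsilon factors in \cite{BBE}.

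\subsection{Contents}
Section~\ref{s:bck} contains the background. Sections~\ref{s:modp}--\ref{s:root} carry out the three steps, and section~\ref{s:proof} deduces Theorem~\ref{main}.

\section{Background}\label{s:bck}
\subsection{Galois cohomology}\label{ss:gal}
For a generic pair, $R\Gamma(G,T)$ is a perfect complex compatible with base change. By local duality and the Euler characteristic formula, $H^1(T)$ is therefore free of rank two, commutes with base change, and carries a perfect symmetric Tate pairing. Its isotropic lines (direct summands of rank one) are the sections of an \'etale double cover of $\operatorname{Spec}R$.

So if $R$ is local and $H^1(\ov T)$ has an isotropic line, then $H^1(T)$ has exactly two. They are complementary, Lagrangian, and lift those of $H^1(\ov T)$. If $T$ is de Rham, then $H^1_{\rm f}(T)$ is an isotropic line \cite[\S3]{BK}.

\subsection{$(\varphi,\Gamma)$-modules}\label{ss:phigamma}
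Let $q$ be the cyclotomic variable, with $\varphi(q)=q^p$ and $\sigma_a(q)=q^a$ for $a\in\BZ_p^\times=\Gamma$. Put
\[t=\log q,\quad \mu=\mu_{p-1}\subset\Gamma,\quad\sigma=\sigma_{-1},\quad\gamma=\sigma_{1+p},\quad\tau=\gamma-1,\quad\nabla=\log\gamma/\log(1+p).\]
We use the Lubin--Tate coordinate $Z\in(q-1)+(q-1)^2\BZ_p[\![q-1]\!]$, for which
\[\varphi(Z)=Z^p+pZ,\qquad\sigma_a(Z)=aZ\quad(a\in\mu).\]
Let $F_d$ be the layer of degree $d$ in the cyclotomic $\BZ_p$-extension $F_\infty/\BQ_p$.

Let $D$ be the $(\varphi,\Gamma)$-module of a pair, over any of the rings below. We identify $\wedge^2D$ with the module of differentials, $dt$ being the basis of $\BZ_p(1)$. The pairing $\pair xy=\res(x\wedge y)$ is alternating, nondegenerate and $\Gamma$-invariant, and $\pair{\varphi x}y=\pair x{\psi y}$. Put $\CH=(D^{\psi=0})^\mu$. Since $D^{\psi=0}=\bigoplus_{a\in\mu}q^a\varphi(D)$, the map
\[j:D\to\CH,\qquad j(x)=\sum_{a\in\mu}\sigma_a(q\varphi(x))\]
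is bijective, with inverse $\psi q^{-1}$. A direct computation gives
\begin{equation}\label{j}
\pair{jx}{jy}=(p-1)\pair{\sigma x}y,\qquad j^{-1}\gamma j=q\gamma,\qquad j^{-1}\nabla j=t/p+\nabla .
\end{equation}
We use the following results.

\smallskip\noindent(A) \emph{Fontaine, Herr, Cherbonnier--Colmez} \cite{He,CC98,CC99}. For $T$ over $\CO$ or $\BF$, we have $D(T)^{\psi=1,\mu}=\varprojlim H^1(F_d,T)$. Up to a unit, the image of $z$ in $H^1(F_d,T)$ is the class of the Herr cocycle $(z,w)$, where $w\in\CH$ solves $(\gamma^d-1)w=(\varphi-1)z$. For $d=1$, the cup square of this cocycle is $\pm(z\wedge\gamma w-w\wedge\varphi z)$. Over $\CO$, the module $D(T)$ and the elements $z,w$ are overconvergent.

\smallskip\noindent(B) \emph{Berger} \cite{Be02}. For $D=D^\dagger_{\rm rig}(V)$ over the Robba ring $\CR$, we have $D^{\varphi=1,\mu}=H^0(F_\infty,V)$, and $D[1/t]^{\gamma^d=1}$ is $D_{\rm cris}$ of $V$ over $F_d(\mu_p)$.

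\smallskip\noindent(C) \emph{Berger} \cite{Be02,Be08}. If $V$ is de Rham, there is a $(\varphi,\Gamma)$-module $\Delta$, stable under $\partial=\nabla/t$, with $\Delta[1/t]=D[1/t]$. At $q=\zeta_{p^m}$, for $m\gg0$, the completion of $\Delta$ is $\BQ_p(\zeta_{p^m})[\![t]\!]\otimes D_{\rm dR}(V)$ with $\nabla=t\,d/dt$. That of $D$ is $\mathrm{Fil}^0$ of this module with $t$ inverted. If $V$ is semistable over some $\BQ_p(\zeta_{p^m})$, with $(\varphi,\fn)$-module $\bD$, then $\Delta=(\CR[\log Z]\otimes\bD)^{\fn=0}$. If $\WD(V)=\rho\otimes|\cdot|^{1/2}$ with $\rho$ of finite image, then $\Delta$ is $D^\dagger_{\rm rig}(\rho)$ with $\varphi$ multiplied by $p^{-1/2}$.

\smallskip
For generic $T$ over $\CO$ or $\BF$, put
\[C(T)=(1-\varphi)D(T)^{\psi=1,\mu}\subset\CH .\]
Here $1-\varphi$ is injective, as $H^0(F_\infty,T)=0$. By (A) and the argument of \S\ref{ss:gal}, $C(T)$ is free of rank two over $R[\![\tau]\!]$, commutes with reduction modulo $\varpi$, and satisfies $C(T)/(\gamma^d-1)=H^1(F_d,T)$.

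\subsection{Circles}\label{ss:circles}
A radius $s<1$ is always taken outside $p^{\BQ}$ and sufficiently near $1$. The Laurent series over $L$ which converge on $|Z|=s$ then form a field $K_s=K_s^+\oplus K_s^-$, where $K_s^+$ involves the exponents $\ge0$. Put $r=s^{1/p}$ and $I=[s,r]$. Subscripts $s,r,I$ denote sections over the two circles and over the annulus between them. For a section $x$ over $I$, we write $(1-\varphi)x$ for $x|_r-\varphi(x|_s)$, and $\psi x=x$ for $\psi(x|_r)=x|_s$.

As $\varphi(Z)$ is a polynomial, $\varphi(K_s^\pm)\subset K_r^\pm$ and $\psi(K_r^\pm)\subset K_s^\pm$. So $(K_r^{\psi=0})^\mu=j(K_s^+)\oplus W^-$, where $W^-=(K_r^-)^{\psi=0,\mu}$. The maps involved preserve integral coefficients. Hence
\begin{equation}\label{Wminus}
j^{-1}W^-\text{ is the graph of a map }K_s^-\to K_s^+\text{ sending each }Z^{-i}\text{ into }\BZ_p[\![Z]\!].
\end{equation}
This map is compact, of norm $<1$.

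A basis of a finite dimensional $K_s$-space splits it into a positive and a negative part. We call an $L$-linear operator \emph{polarized} if its off-diagonal blocks are compact. Multiplication operators are polarized, being limits of multiplications by Laurent polynomials. So the notion is independent of bases, and $\varphi,\psi,\nabla,j^{\pm1}$ and the elements of $\mu$ are polarized.

The \emph{degree} of a polarized automorphism $g$ is the Fredholm index of its negative block. It is additive, hence independent of the basis. It vanishes if $\|g-1\|<1$, if $g$ is diagonal with entries in $(K_s^+)^\times$, or if $g$ lies in the perfect group $\mathrm{SL}_2(K_s)$. The same remarks apply over $K_s^\mu$.

\subsection{A mod 2 index}\label{ss:index}
Recall that if $P,P'$ are complementary Lagrangians in a quadratic space of dimension $2n$, then every Lagrangian $P''$ satisfies
\begin{equation}\label{finite}
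\dim(P\cap P'')+\dim(P'\cap P'')\equiv n\pmod2 .
\end{equation}
All congruences between dimensions below are modulo $2$.

Let $E$ be an $L$-Banach space with an orthogonal basis of \emph{monomials} $x_i,y_i$ ($i\ge1$), whose norms are distinct modulo $p^\BQ$. Let $Q$ be a continuous symmetric form with $|Q(x_i,y_i)|=c\|x_i\|\|y_i\|$ for a constant $c>0$, which vanishes on all other pairs of monomials. Let $E^+$ and $E^-$ be the closed spans of the $x_i$ and of the $y_i$. A nonzero vector has a unique term of largest norm, and so a leading monomial. Let $\lm(C)$ be the set of leading monomials of a subspace $C$. It is unchanged by an operator $h$ with $\|h-1\|<1$.

A closed subspace $C$ is \emph{positive} if $C\to E^-$ is compact and $C\to E^+$ is Fredholm of index zero. If it is also isotropic, we call it a \emph{positive Lagrangian} and put
\[\sgn C=\#\{i:y_i\in\lm(C)\}\in\BZ/2\BZ .\]
Negative Lagrangians and their signs are defined by exchanging the $x_i$ and the $y_i$.

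\begin{lem}\label{index}
Let $C,C'$ be positive Lagrangians and $N$ a negative Lagrangian.
\begin{itemize}
\item[i)] The signs are well defined, $C^\perp=C$ and $N^\perp=N$.
\item[ii)] $\dim(C\cap N)\equiv\sgn C+\sgn N$.
\item[iii)] If $n=\dim C/(C\cap C')$ is finite, then $\sgn C-\sgn C'\equiv n$.
\end{itemize}
\end{lem}
\begin{proof}
Put $J=\{i:y_i\in\lm(C)\}$. Vectors with distinct leading monomials $y_i$ and norms in $[|\varpi|,1]$ have projections to $E^-$ at mutual distance $\ge|\varpi|$. So $J$ is finite by compactness. Vectors with leading monomials $x_i$ and $y_i$ are never orthogonal, so $x_i\notin\lm(C)$ for $i\in J$. Let $r_J$ be the product of the reflections exchanging $x_i$ and $y_i$ for $i\in J$. Then $C\cap r_JE^-=0$. The sum map from a positive and a negative subspace to $E$ has index zero, so $E=C\oplus r_JE^-$. This gives i).

In the setting of iii), $(C+C')/(C\cap C')$ is a quadratic space of dimension $2n$. The sum map $(C+C')\oplus N\to E$ has index $n$, and its image is orthogonal to $C\cap C'\cap N$. So the image of $(C+C')\cap N$ in the quadratic space has dimension $\ge n$. Being isotropic, it is Lagrangian, and \eqref{finite} gives
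\begin{equation}\label{move}
\dim(C\cap N)-\dim(C'\cap N)\equiv n .
\end{equation}
Thus ii) implies iii).

A reflection moves $C$ to a Lagrangian which meets it in codimension one. We replace $C$ by $r_JC$, and treat $N$ likewise. By \eqref{move}, it remains to show that $\dim(C\cap N)$ is even when $C$ and $N$ are the graphs of compact maps $\alpha:E^+\to E^-$ and $\beta:E^-\to E^+$. Then $C\cap N$ is the kernel of the skew-adjoint operator $(x,y)\mapsto(\beta y-x,\,y-\alpha x)$. By compactness, its diagonal block on the span of the $x_i,y_i$ with $i>m$ is invertible for large $m$. The Schur complement of this block is an alternating form in $2m$ variables, with a kernel of the same dimension. That dimension is therefore even.
\end{proof}

\section{The sign of an isotropic line modulo $p$}\label{s:modp}
In this section $(\BF,\ov T)$ is a generic pair, and $\ov D$ is its $(\varphi,\Gamma)$-module over $\BF(\!(Z)\!)$.

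\begin{lem}\label{good}
After enlarging $\BF$, there is a basis of $\ov D$ with
\[\sigma e_1=e_1,\qquad\sigma e_2=-e_2,\qquad e_1\wedge e_2=dZ,\qquad(\gamma-1)e_\nu\in Z^2\BF[\![Z]\!]e_1+Z^2\BF[\![Z]\!]e_2 .\]
\end{lem}
\begin{proof}
The representation $\ov T$ is reducible or induced from $\BQ_{p^2}$. In both cases $\ov D$ has a $\Gamma$-stable line; in the second it is cut out by an idempotent of $\BF_{p^2}\otimes\BF$. Choose a basis $e',e''$ of $\mu$-eigenvectors with $e'$ in this line and $e'\wedge e''=dZ$. The matrix of $\gamma$ is triangular. Its diagonal entries are $\mu$-invariant, and have constant term $1$ because $\gamma$ generates a pro-$p$ group. So they lie in $1+Z^{p-1}\BF[\![Z]\!]$. This remains true for $(Z^{-n}e',Z^ne'')$, and for large $n$ the off-diagonal entry is divisible by $Z^2$. As $\sigma(dZ)=-dZ$, one vector is even and the other odd. We adjust their order and a sign.
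\end{proof}

We call such a basis \emph{good}. Give $Z^ie_1$ and $Z^ie_2$ the valuations $i+\frac14$ and $i-\frac14$. This defines a valuation $v$ and leading monomials on $\ov D$. Since $\gamma(Z)/Z\in1+Z^{p-1}\BF[\![Z]\!]$, the operator $\gamma-1$ raises $v$ by at least $\frac32$.

We identify $\CH$ with $\ov D$ by $j$. By \eqref{j}, $\tau$ then acts on leading terms as multiplication by $Z$. For a line $\ell$ in $H^1(\ov T)=C(\ov T)/\tau C(\ov T)$, let $C_\ell$ be its preimage in $C(\ov T)$.

\begin{lem}\label{sign}
There is an integer $a(\ell)$ such that
\[\lm(C_\ell)=\{Z^ie_1:i\ge a(\ell)\}\cup\{Z^ie_2:i\ge1-a(\ell)\}.\]
If $\ell\neq\ell'$ are isotropic for the Tate pairing, then $a(\ell)-a(\ell')=\pm1$.
\end{lem}
\begin{proof}
The locally compact group $\ov D^\mu$ is self-dual under $\pair{\,}{}$. Its subgroup $(1-\varphi)\ov D^\mu$ is open, and so is the orthogonal of $\ov D^{\psi=1,\mu}$. Intersecting with $\CH$, we see that $C(\ov T)$ is its own orthogonal in $\CH$. Being compact, it is open. The lattice spanned by $e_1,e_2$ is also its own orthogonal, so the two have the same volume. Hence $C(\ov T)$ has an $\BF[\![\tau]\!]$-basis with leading monomials $Z^ae_1$ and $Z^{-a}e_2$ for some $a$.

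Order this basis as $z_1,z_2$ with $v(z_2)=-v(z_1)>0$. If $\ell=\BF z_2$, then $C_\ell$ has basis $\tau z_1,z_2$. Otherwise it has a basis $z_1+cz_2,\tau z_2$. This proves the first assertion, and the two cases give consecutive values of $a(\ell)$.

It remains to show that $\ell$ or $\ell'$ is $\BF z_2$. The form $b(x,y)=\pair{\tau^{-1}x}y$ is well defined and symmetric on $C(\ov T)/\tau C(\ov T)$, because the adjoint of $\tau^{-1}$ is $-1-\tau^{-1}$. For $x=(1-\varphi)z$, the residue of the cup square in (A) is $\pm b(x,x)$. Residues kill coboundaries, so $\ell$ and $\ell'$ are isotropic for $b$. Finally, \eqref{j} and the valuations show that $b(z_2,z_2)=0$ and $b(z_1,z_2)\ne0$. So $b$ has exactly two isotropic lines, one of which is $\BF z_2$.
\end{proof}

The key result of the paper is the following.

\begin{thm}\label{key}
Let $(\CO,T)$ be a generic de Rham pair, and $\ell$ the image of $H^1_{\rm f}(T)$ in $H^1(\ov T)$. For every good basis, we have $(-1)^{a(\ell)}=-\hat\varepsilon(T)$.
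\end{thm}

It is obtained by adding up Propositions~\ref{weights}, \ref{lead} and \ref{root}.

\section{The sign as an index}\label{s:index}
Fix $T$ and a good basis as in Theorem~\ref{key}. Put $V=T[1/p]$, and let $D$ and $\Delta$ be as in (B) and (C). We enlarge $L$ freely. Let $d$ be the number of zeros of $t$ in $|Z|<s$. It is a power of $p$, and the leading monomial of $t$ in $K_s$ is $Z^d$. The zeros of $t$ over $I$ are the points where $q$ is a primitive $pd$-th root of unity.

\subsection{The quadratic space}
A \emph{frame} is a $K_s$-basis $g_1,g_2$ of $D_s=\Delta_s$ with $\sigma g_\nu=-g_\nu$ and $g_1\wedge g_2=t\,dZ$. We declare it orthogonal, and choose $\|g_1\|,\|g_2\|$ so that the monomials $Z^ig_\nu$ have distinct norms modulo $p^\BQ$. The symmetric form
\[Q_0(x,y)=\pair{\sigma(x/t)}y\]
satisfies $Q_0(Z^ig_1,Z^{-1-i}g_2)=(-1)^i$ and vanishes on other pairs of monomials. So \S\ref{ss:index} applies, with $E^\pm=K_s^\pm g_1\oplus K_s^\pm g_2$.

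\begin{lem}\label{frames}
The positive and negative Lagrangians of $(D_s,Q_0)$, and their signs, do not depend on the frame.
\end{lem}
\begin{proof}
The norms play no role, as $\sgn N\equiv\dim(E^+\cap N)$ and $\sgn C\equiv\dim(C\cap E^-)$. Two frames differ by an element $g\in\mathrm{SL}_2(K_s^{\sigma=1})$. It is an isometry of $Q_0$ of degree zero, so it preserves both classes of Lagrangians. By Lemma~\ref{index} ii), $\sgn gC-\sgn C=\sgn gN-\sgn N$ for all $C$ and $N$. The common value is a homomorphism from a perfect group to $\BZ/2\BZ$, so it is zero.
\end{proof}

A frame is \emph{admissible} if $\|p\nabla\|<|t|$ on $D_s$. To obtain one, lift the good basis to an overconvergent basis $e_1,e_2$ of $D(T)$ with the same parities and $e_1\wedge e_2=dZ$. Give these vectors the norms $s^{1/4}$ and $s^{-1/4}$. If $x\in D(T)$ is overconvergent and $\ov x\ne0$, then $\|x\|=s^{v(\ov x)}$ for $s$ near $1$; if $\ov x=0$, then $\|x\|$ is eventually smaller than any given power of $s$. So $\|\gamma-1\|\le s^{3/2}$ on $D_s$, and
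\[\|p\nabla\|\le\max_{n\ge1}\frac{s^{3n/2}}{|n|}<\max_{n\ge1}\frac{s^n}{|n|}=|t|.\]
Thus $(te_1,e_2)$ is an admissible frame.

From now on $\CH=(D_r^{\psi=0})^\mu=j(D_s)$. By \eqref{j}, $\nabla$ is invertible on $\CH$. We equip $\CH$ with the symmetric form
\[Q(z,w)=\pair{\nabla^{-1}z}w .\]
Put $u=t(t+p\nabla)^{-1}$. Then $Q(jx,jy)=p(p-1)Q_0(ux,y)$, so $u$ is self-adjoint for $Q_0$. Moreover $\|u-1\|<1$ in every admissible frame. As $p$ is odd, the binomial series defines $u^{1/2}$, and $u^{1/2}j^{-1}$ carries $Q$ to a multiple of $Q_0$. We use it to define positive and negative Lagrangians of $\CH$ and their signs.

Since $u^{1/2}$ is polarized and close to $1$, \emph{positivity, negativity and the sign of a Lagrangian $C\subset\CH$ can be read from $j^{-1}C$ in any admissible frame.}

\subsection{A boundary value problem}
Let $N\subset\CH$ be a negative Lagrangian.

\begin{lem}\label{fred}
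The map $1-\varphi:\Delta_I^\mu\to D_r^\mu/\nabla^{-1}N$ is Fredholm of index zero.
\end{lem}
\begin{proof}
Choose a $\mu$-invariant basis $f=(f_1,f_2)$ of $\Delta_I$ with $f_1\wedge f_2=dt/t$. Then
\begin{equation}\label{fframe}
g_1=tf_1,\qquad g_2=t(dZ/dt)f_2
\end{equation}
is a frame. As $j^{-1}\nabla^{-1}j=pt^{-1}u$, the space $j^{-1}\nabla^{-1}N$ is negative for the basis $f$. By \eqref{Wminus}, so is $j^{-1}(W^-\varphi(f))$. We may therefore replace $\nabla^{-1}N$ by $W^-\varphi(f)$.

Write $x\in\Delta_I^\mu$ as $x^+f+x^-f$. Up to a compact operator, $(1-\varphi)x$ is $x^+f-\varphi(x^-)\varphi(f)$. Since $(K_r^-)^\mu=\varphi(K_s^-)^\mu\oplus W^-$, we are reduced to the sum map
\[(K_r^+)^\mu f\oplus(K_r^-)^\mu\varphi(f)\to D_r^\mu .\]
Its index is the degree of the matrix of $\varphi$. This is zero, as the determinant is the constant $1/p$.
\end{proof}

Put $X_\Delta=\Delta_I^\mu$ and $X_D=\{x\in D_I[1/t]^\mu:\nabla x\in D_I\}$. Let $X'$ be their intersection and $X''$ their sum. For any of these spaces $X$, put
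\[S(X,N)=\{\nabla x:\ x\in X,\ (1-\varphi)\nabla x\in N\}.\]
On $X''$ consider the symmetric form $B(y,x)=\pair y{\nabla x}_r-\pair y{\nabla x}_s$. It is the sum of the residues of $y\wedge\nabla x$ at the zeros of $t$ over $I$.

Expand $x=\sum t^ix_i$ at $q=\zeta_{pd}$ as in (C). The space $X_\Delta$ is defined by $x_i=0$ for $i<0$. The space $X_D$ is defined by $x_i=0$ for $i\le-k$, and $x_i\in\BQ_p(\zeta_{pd})\otimes\mathrm{Fil}^0D_{\rm dR}(V)$ for $0<|i|<k$. Up to a nonzero constant, $B(y,x)$ is the trace of $\sum i\,y_{-i}\wedge x_i$. Hence $X_D$ and $X_\Delta$ are isotropic, and their images are complementary Lagrangians of dimension $(k-1)d$ in the nondegenerate space $X''/X'$.

Let $x\in X''$ satisfy $\psi\nabla x=\nabla x$. Then
\begin{equation}\label{green}
\pair{(1-\varphi)y}{\nabla x}_r=B(y,x),\qquad\pair w{\nabla x}_r=Q(\nabla w,(1-\varphi)\nabla x)
\end{equation}
for $y\in X''$, and for $w\in D_r^\mu$ with $\nabla w\in\CH$. The first identity is the adjunction of $\varphi$ and $\psi$. For the second, note that $\pair w{\varphi\nabla x}=-\pair{\nabla w}{\varphi x}=0$, and that horizontal sections are orthogonal to the image of $\nabla$.

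\begin{prop}\label{weights}
We have $\dim S(X_D,N)\equiv\dim S(X_\Delta,N)+k-1$.
\end{prop}
\begin{proof}
Let $h$ be the finite dimensional kernel of $\nabla$ on $D_r^\mu$. By Lemma~\ref{fred}, the map
\[1-\varphi:X''\to D_r^\mu/(\nabla^{-1}N\oplus h)\]
has index $(k-1)d+\dim h$. Its kernel modulo horizontal sections is $S(X'',N)$. By \eqref{green}, $S(X',N)$ injects into the dual of its cokernel. So the subspace $S(X'',N)/S(X',N)$ of $X''/X'$ has dimension $\ge(k-1)d$. It is isotropic by \eqref{green}, hence Lagrangian. We conclude by \eqref{finite}, since $d$ is odd.
\end{proof}

\subsection{The Bloch--Kato Lagrangian}
\begin{prop}\label{lead}
We have $\dim S(X_D,N)+\sgn N\equiv a(\ell)+1$.
\end{prop}
\begin{proof}
Let $\Lambda_s$ be the ring of power series in $\tau$ converging on $|\tau|\le s$. In the frame $(te_1,e_2)$ we have $\|j^{-1}\tau j-Z\|<s$, so $\Lambda_s$ acts on $\CH$. Lifting the basis $z_1,z_2$ of Lemma~\ref{sign} and looking at leading terms, we see that $C_s=\Lambda_s\otimes C(T)$ is the closure of $C(T)[1/p]$ in $\CH$. In $\Lambda_s$, the element $\nabla$ is a unit multiple of $\gamma^d-1$. So
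\[C_s/\nabla C_s=H^1(F_d,V).\]
Let $C_{\rm f}\subset C_s$ be the preimage of $H^1_{\rm f}(F_d,V)$, and put
\[C_D=\{(1-\varphi)\nabla x:\ x\in X_D,\ \psi\nabla x=\nabla x\}.\]
The space $C_D$ is isotropic by \eqref{green}.

\emph{Step 1: $C_{\rm f}\subset C_D$.} A $\varphi$-invariant section over $I$ extends to $\CR$, so $1-\varphi$ is injective on $D_I^\mu$ by (B). It has closed image by Lemma~\ref{fred}. Hence $C_s\subset(1-\varphi)D_I^{\psi=1,\mu}$, and so $\nabla C_s\subset C_D$.

Let $z\in D(T)^{\psi=1,\mu}$ have its class in $H^1_{\rm f}(F_d,V)$. Apply (B) to the extension defined by the cocycle in (A). We obtain $z=(\gamma^d-1)x$ with $x\in D[1/t]^\mu$. The element $\psi x-x$ is horizontal, so it converges on an annulus independent of $d$. As $\psi$ extends convergence inwards, $x$ is defined over $I$. Now
\[\nabla x=\frac{\nabla}{\gamma^d-1}\,z\in D^{\psi=1}.\]
So $(1-\varphi)\nabla x$ lies in $C_D$. Modulo $\nabla C_s$, it is a nonzero multiple of $(1-\varphi)z$. This proves the inclusion.

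\emph{Step 2: a simpler Lagrangian.} The space $C_s$ is isotropic for $\pair{\,}{}$, so $Q$ descends to $H^1(F_d,V)$. For each $\zeta\in\mu_d$, the $\zeta$-eigenspace of $\gamma$ is a plane which meets $H^1_{\rm f}$ in a line, by Shapiro's lemma and the dimension formula for $H^1_{\rm f}$. It is orthogonal to every eigenspace except that of $\zeta^{-1}$.

Choose one element from each pair $\{\zeta,\zeta^{-1}\}$ with $\zeta\ne1$, and let $\Pi$ be the product of the corresponding factors $\gamma-\zeta$. Let $C_1\subset C(T)$ be the preimage of $H^1_{\rm f}(T)$, and put $C'=\Pi\Lambda_sC_1\supset\nabla C_s$. Its component at $\zeta=1$ is that of $C_{\rm f}$. In each other pair, one component is zero and the other is the whole plane. So $C'$ is isotropic, has the same codimension in $C_s$ as $C_{\rm f}$, and
\begin{equation}\label{half}
\dim C_{\rm f}/(C_{\rm f}\cap C')=(d-1)/2 .
\end{equation}

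\emph{Step 3: leading monomials.} The module $C_1$ is free over $\CO[\![\tau]\!]$, with reduction $C_\ell$. So it has a basis whose leading monomials, for $s$ near $1$, are $Z^{a(\ell)}e_1$ and $Z^{1-a(\ell)}e_2$. On leading terms $\Pi$ acts as $Z^{(d-1)/2}$. In the frame $(g_1,g_2)=(te_1,e_2)$, the space $j^{-1}C'$ is therefore the image of
\[Z^cK_s^+g_1\oplus Z^{-c}K_s^+g_2,\qquad c=a(\ell)-(d+1)/2,\]
under a map at distance $<1$ from the inclusion.

By Step 1, each element of $C_s$ is $(1-\varphi\psi)(z|_r)$, with $z\in D_I$ depending continuously on it. The negative part of $z|_r$ depends compactly on $z$, so $j^{-1}C_s\to E^-$ is compact. Thus $C'$ is a positive Lagrangian of sign $c$. By \eqref{half} and Lemma~\ref{index} iii), $C_{\rm f}$ is a positive Lagrangian of sign $a(\ell)+1$.

Lemma~\ref{index} i) now gives $C_D=C_{\rm f}$. So $1-\varphi$ identifies $S(X_D,N)$ with $C_{\rm f}\cap N$, and Lemma~\ref{index} ii) concludes the proof.
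\end{proof}

\section{The index and the root number}\label{s:root}
The aim of this section is the following.

\begin{prop}\label{root}
For $s$ near $1$, there is a negative Lagrangian $N$ with $(-1)^{\dim S(X_\Delta,N)+\sgn N}=\varepsilon(V)$.
\end{prop}

\subsection{Models on the outer disc}
Put $U=Z^{1-p}$. Let $A_s$ be the ring of $\mu$-invariant functions on $|Z|\ge s$ which are meromorphic at $U=0$, and let $\ord$ be the order in $U$.

\begin{defn}
Let $\lambda\in[0,1)\cap\BZ_{(p)}$. A model of exponent $\lambda$ is a $\mu$-invariant basis $f_1,f_2$ of $\Delta$, with $f_1\wedge f_2=dt/t$, having the following properties. Put $\CM_s=A_sf_1\oplus A_sf_2$ and $\ord(x_1f_1+x_2f_2)=\min(\ord x_1+\lambda,\ord x_2-\lambda)$.
\begin{itemize}
\item[i)] The operator $Z\,d/dZ$ preserves $\CM_s$ and does not lower $\ord$. Its matrix has coefficients in $\CO$.
\item[ii)] The vectors $\varphi f_1,\varphi f_2$ form a basis of $\CM_r$, and $\ord(x_1\varphi f_1+x_2\varphi f_2)=\min(\ord x_1+p\lambda,\ord x_2-p\lambda)$.
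\end{itemize}
\end{defn}

Given a model, let $M\subset\CM$ be the sections of positive order, and put
\[N=\nabla(M_r^{\psi=0}),\qquad S=S(X_\Delta,N).\]
Both $\varphi$ and $\psi$ preserve $M$. The operator $\psi$ is compact on $M_s$, as it factors through the restriction to $M_r$.

\begin{lem}\label{model}
The space $N$ is a negative Lagrangian, and $\sgn N\equiv\lfloor p\lambda\rfloor$.
\end{lem}
\begin{proof}
For $x,y\in M_r$, the differential $x\wedge\nabla y$ is regular on the whole outer disc. So $N$ is isotropic. By i), the frame \eqref{fframe} with norms $s^{\pm1/4}$ is admissible for $s$ near $1$.

Let $W^{>c}$ be the part of $A_r^{\psi=0}$ of order $>c$, so that $W^{>0}=W^-$. The splitting $A_r=\varphi(A_s)\oplus A_r^{\psi=0}$ respects the filtration by order. So the orders occurring in $A_r^{\psi=0}$ are the integers prime to $p$. By ii),
\[M_r^{\psi=0}=W^{>-p\lambda}\varphi f_1\oplus W^{>p\lambda}\varphi f_2 ,\]
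and both inclusions $W^{>p\lambda}\subset W^-\subset W^{>-p\lambda}$ have codimension $\lfloor p\lambda\rfloor$. By \eqref{Wminus}, $j^{-1}M_r^{\psi=0}$ is thus negative for the basis $f$, and has exactly $\lfloor p\lambda\rfloor$ leading monomials with exponent $\ge0$. Finally apply $j^{-1}\nabla j=p^{-1}u^{-1}t$.
\end{proof}

\subsection{The reducible case}
Suppose that the Weil group acts reducibly on $\WD(V)$. Then $V$ is semistable over a cyclotomic field. By (C), $\Delta$ is spanned by the vectors $f(v)=v+c\log Z\cdot\fn v$ with $v\in\bD$, for a constant $c\ne0$.

Choose a basis with $v_1\wedge v_2=dt/t$ and $\fn v_1=0$, on which $a\in\mu$ acts by $a^m$ and $a^{-m}$, where $0\le m<p-1$. Rescale it so that $c\fn$ is integral. The function $\log(\varphi(Z)/Z^p)=\log(1+pU)$ vanishes at $U=0$. So $Z^{-m}f(v_1),Z^mf(v_2)$ is a model of exponent $m/(p-1)$, and $\sgn N\equiv m$.

If $\fn\ne0$, then $m\in\{0,\frac{p-1}2\}$, and we may assume that $\varphi v_1=\alpha v_1/p$ and $\varphi v_2=\alpha v_2$ with $\alpha=\pm1$. By \cite{Ta}, $\varepsilon(V)=(-1)^m$, with one exception:
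\begin{equation}\label{split}
\varepsilon(V)=-1\quad\text{if }\fn\ne0,\ m=0,\ \alpha=1 .
\end{equation}
So we must show that $\dim S$ is odd exactly in this case.

The $\mu$-invariant horizontal sections are $h=(\ker\fn)^\mu$, so $S=\{x\in X_\Delta/h:(1-\varphi)x\in M_r^{\psi=0}+h\}$. Put $P=X_\Delta/(M_s+h)=(K_r^+\otimes\bD)^\mu/h$, on which $\varphi$ acts compactly. We have an exact sequence
\[0\to M^{\psi=1}\to S\to P^{\varphi=1}.\]
The image of the last map contains every class with a $\varphi$-invariant lift in $X_\Delta/h$. The map is onto if $M^{\psi=1}=0$, for then $1-\psi$ is bijective on $M_s$.

If $\fn=0$, then $P$ lifts $\varphi$-equivariantly, so the last map is onto. Under the nondegenerate pairing $\pair x{\nabla y}$, the compact operators $\psi$ on $M_s$ and $\varphi$ on $P$ are adjoint. Their fixed spaces thus have the same dimension, and $\dim S$ is even.

Let $\fn\ne0$. The eigenvectors of $\varphi$ on $K_r^+$ are the multiples of the $t^i$, with eigenvalues $p^i$, and $\psi$ on $K_s^-$ is its adjoint for $\res(xy\,dt)$. Filter $P$ and $M$ by the line of $v_1$. On the graded pieces the eigenspaces are lines, and the eigenvalues are
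\[\alpha p^{i-1}\ (i\ge1),\quad\alpha p^i\ (i\ge0)\quad\text{for }P;\qquad\qquad\alpha p^i,\quad\alpha p^{i-1}\ (i\ge1)\quad\text{for }M,\]
where $i\equiv m\bmod p-1$. So $S=0$ unless $\alpha=1$ and $m\in\{0,1\}$. If $\alpha=1$ and $m=0$, then $M^{\psi=1}=0$ and $\dim S=\dim P^{\varphi=1}=1$. If $\alpha=1$ and $m=1$ (so $p=3$), then $M^{\psi=1}$ is a line, and $P^{\varphi=1}$ is spanned by the invariant vector $tv_1$. So $\dim S=2$. This proves Proposition~\ref{root} in the reducible case.

\subsection{The irreducible case}\label{ss:irr}
Now $\WD(V)=\rho\otimes|\cdot|^{1/2}$, with $\rho$ irreducible, of finite image and of determinant $1$. Then $\varepsilon(V)$ is the root number $w(\rho)$. The field of norms of $F_\infty$ is $\mathbf E=\BF_p(\!(1/U)\!)$. The restriction $\rho_{\mathbf E}$ of $\rho$ to $G_{\mathbf E}=G_{F_\infty}$ is irreducible, as $p$ is odd.

\begin{lem}
We have $w(\rho)=w(\rho_{\mathbf E})$.
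\end{lem}
\begin{proof}
By inductivity, $w(\rho|_{F_d})=\prod_\eta w(\rho\eta)/w(\eta)^2$, where $\eta$ runs over the characters of $\mathrm{Gal}(F_d/\BQ_p)$. The factors at $\eta\ne1$ and $\eta^{-1}$ cancel, so $w(\rho|_{F_d})=w(\rho)$.

Write $\rho=\Ind\theta$, with $\theta$ a character over a quadratic extension $\mathcal K$. Both $w(\rho|_{F_d})$ and $w(\rho_{\mathbf E})$ are the product of the normalized Gauss sums of $\theta$ and of the quadratic character, over the respective fields. We recall from \cite{Wi} that the conductors stay bounded as $d$ grows. Moreover, the projections from the fields of norms to $F_d$ and $\mathcal KF_d$ are multiplicative, and compatible with uniformizers, Galois actions and reciprocity maps. For large $d$, they identify the rings of integers modulo any given power of the maximal ideal. With matching additive characters, the Gauss sums therefore agree term by term.
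\end{proof}

\subsubsection*{The model}
By Katz--Gabber \cite[Thm.~1.4.1]{Ka}, $\rho_{\mathbf E}$ extends to a representation $\tilde\rho$ of the Galois group of $\BF_p(U)$, with the same image, which is unramified outside $U=0,\infty$ and tame at $U=0$. Choose $n$ prime to $p$ and a finite field $\BF'\supset\mu_n$ such that $\tilde\rho$ is unramified at $0$ over $\BF'(U^{1/n})$. Let $Y$ be the finite \'etale cover of $\operatorname{Spec}\BF'[U^{1/n}]$ cut out by $\tilde\rho$, and $\CG$ its Galois group over $\BF_p(U)$.

Lift $Y$ to a finite \'etale algebra $\CA$ over the ring $W(\BF')\langle U^{1/n}\rangle^\dagger$ of overconvergent series. Since $\varphi(U)=U^p(1+pU)^{1-p}$, the action of $\CG$ lifts to $\CA$, and $\varphi$ extends to a commuting Frobenius $\Phi$. Put $\tilde M=(\CA\otimes\tilde\rho)^\CG$, with $\varphi=p^{-1/2}\Phi$. By (C), its restriction to the annulus is $\Delta^\mu$. We scale this identification so that it respects $\wedge$.

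Let $\tilde\rho^\circ$ be a lattice. Then $(\CA\otimes\tilde\rho^\circ)^\CG$ is free of rank two over $\CO\langle U\rangle^\dagger$. Its fibre at $U=0$ is filtered by the order of vanishing. The jumps are $\lambda$ and $1-\lambda$, where $e^{\pm2\pi i\lambda}$ are the eigenvalues of a generator of tame inertia; they are $0,0$ if $\lambda=0$. Take an adapted basis, divide the second vector by $U$ if $\lambda\ne0$, and normalize the wedge product. We obtain $f_1,f_2$ such that $U^{-\lambda}f_1,U^\lambda f_2$ is a basis of $\CA\otimes\tilde\rho^\circ$. This is a model of exponent $\lambda$, and $\tilde M$ consists of its sections of order $\ge0$.

\begin{lem}
The dimension of $S$ is the order of vanishing of the Artin $L$-function of $\tilde\rho$ at its centre.
\end{lem}
\begin{proof}
We identify $\nabla x$ with the $\Delta$-valued differential $dx$. The orthogonal of $\tilde M_s$ is then the space $\Omega_s=M_s\,dU/U$ of regular differentials. Let $\Omega=(\Omega^1_\CA\otimes\tilde\rho)^\CG$ be the union of these spaces.

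The operator $\psi$ is $p^{1/2}$ times an operator preserving $(\CA\otimes\tilde\rho^\circ)^\CG$. So $1-\psi$ is injective on $\tilde M$. By compactness it is bijective on each $\tilde M_s$, and hence on $\tilde M$.

We claim that $S=\Omega^{\psi=1}$. Let $z\in S$ and $y\in\tilde M_s$. As $N\subset\Omega_r$,
\[\pair yz_s=\pair yz_r=\pair y{\varphi z}_r=\pair{\psi y}z_s .\]
So $z$ is orthogonal to $(1-\psi)\tilde M_s=\tilde M_s$, and lies in $\Omega^{\psi=1}$. Conversely, let $z\in\Omega^{\psi=1}$. As $\rho_{\mathbf E}$ has no inertia invariants, $\Delta^\mu$ has no de Rham cohomology. So $z=dx$ for a unique $x\in\Delta^\mu$. Then $\psi x=x$, so $x$ is defined over $I$. The element $(1-\varphi)z\in\CH\cap\Omega_r$ is $Q$-orthogonal to $N$, so it lies in $N$. This proves the claim.

As $1-\psi$ is bijective on $\tilde M$, we obtain $S=(\Omega/d\tilde M)^{\psi=1}$. This is the $\sqrt p$-eigenspace of $\Phi$ on $(H^1(Y)\otimes\tilde\rho)^\CG$, where $H^1(Y)$ is Monsky--Washnitzer cohomology. The weight one part of $H^1(Y)$ is the crystalline cohomology of the complete curve. There Frobenius is semisimple, and on the $\tilde\rho$-part its characteristic polynomial is the Artin $L$-function (Weil; see \cite{KM,vdP}).
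\end{proof}

The sign in the functional equation is the product of the local root numbers \cite[\S7]{De}. So $(-1)^{\dim S}=w(\rho)\,w_0$, where $w_0$ is the root number of $\tilde\rho$ at $U=0$. By Lemma~\ref{model}, it remains to check that $w_0=(-1)^{\lfloor p\lambda\rfloor}$.

If $\tilde\rho$ is $\eta\oplus\eta^{-1}$ at $0$, then $\lambda=m/(p-1)$ for an integer $m$. We have $w_0=\eta(-1)=(-1)^m$ and $\lfloor p\lambda\rfloor=m$. Otherwise it is induced from a tame character $\theta$ of the unramified quadratic extension, trivial on $\BF_p^\times$, and $\lambda=m/(p+1)$. The classical evaluation of this Gauss sum (see \cite{FQ}) gives $w_0=-\theta(\iota)$, where $\iota$ has order two in $\BF_{p^2}^\times/\BF_p^\times$. So $w_0=(-1)^{m-1}$, and $\lfloor p\lambda\rfloor=m-1$.

This proves Proposition~\ref{root}, and with it Theorem~\ref{key}.\qed

\section{Proof of Theorem~\ref{main}}\label{s:proof}
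\subsection{Crystalline lifts}
\begin{lem}\label{obs}
Let $\xi=1+\varpi^n\beta$ be a character, with $n\ge1$ and $\beta\not\equiv0\bmod\varpi$. The image of $H^1(\CO(\chi\xi))$ in $H^1(\CO/\varpi^n(1))$ is the annihilator of the homomorphism $\beta\bmod\varpi^n$.
\end{lem}
\begin{proof}
By duality, $H^2(\CO(\chi\xi))=H^2(\CO/\varpi^n(1))=\CO/\varpi^n$. The obstruction to lifting a class $c$ is $\pm\beta\cup c$.
\end{proof}

\begin{lem}\label{lifts}
Let $(\BF,\ov T)$ be generic, with $\BF$ sufficiently large.
\begin{itemize}
\item[i)] If $\ov T$ is irreducible, it has crystalline lifts with either parity of $k$.
\item[ii)] If $\ov T$ has a subcharacter $\ov\delta$, it has a nonsplit lift with a crystalline subcharacter $\delta$ lifting $\ov\delta$. The weight of $\delta$ can be taken $\le-1$, or $\ge2$. In the latter case the lift is crystalline, $H^1_{\rm f}(V)=H^1(\delta)$ and $-\hat\varepsilon(V)=\delta(-1)$.
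\end{itemize}
\end{lem}
\begin{proof}
i) Let $\kappa$ be the Lubin--Tate character of $\BQ_{p^2}$ for $-p$, and $\kappa'$ its conjugate. Each $\Ind\kappa^i\kappa'^{1-i}$ is crystalline with determinant $\chi$. It lifts $\ov T$ for all $i$ in one class modulo $p+1$. Here $k=\max(i,1-i)$, so both parities occur.

ii) Take $\delta=\chi^i\cdot(\text{unramified})$, with $i$ in the appropriate class modulo $p-1$. We must lift the extension class to $H^1(\CO(\delta^2/\chi))$. If $\ov\delta^2\ne\omega^2$, the relevant $H^2$ vanishes. Otherwise put $\xi=\delta^2/\chi^2$, and take $i\equiv1\bmod p$, $i\ne1$. The unramified part can be chosen so that $(\log\xi(1+p):\log\xi(p))$ reduces to any given point of $\mathbb P^1(\BF)$. So Lemma~\ref{obs} applies. The last assertions hold because $H^1_{\rm f}=H^1$ for a de Rham character of weight $\ge2$, and $\varepsilon(V)=1$.
\end{proof}

\subsection{Rings of type i)}
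Let $(\BF,\ov T)$ be generic. Over an extension of $\BF$ it has a crystalline lift, and so two isotropic lines. By Lemma~\ref{sign}, we may label them by $(-1)^{a(\ell)}$. By Theorem~\ref{key}, the labels can be read from any one crystalline lift. Hence they do not depend on the good basis, and are invariant under isomorphisms, field extensions and Galois conjugation. In particular, both lines are defined over $\BF$.

For $R$ of type i), let $H^1_\pm(T)$ be the isotropic lifts of these lines at each maximal ideal. Properties 1) and 3) follow from \S\ref{ss:gal}, and 4) is Theorem~\ref{key}.

To prove 2), let $R$ be local and $f:T\to T'$ nonzero. Then $\Hom_G(\ov T,\ov T')\ne0$, so $\ov T$ and $\ov T'$ have the same constituents.

\emph{Case I: the constituents are $1$ and $\omega$.} Both reductions are nonsplit with subcharacter $\omega$. So $\Hom_G(\ov T,\ov T')$ is spanned by an isomorphism. By Nakayama's lemma, the coinvariants of $T\otimes T'^*$ form a cyclic module $R/J$. Thus $\Hom_G(T,T'\otimes M)=M[J]$, functorially in the finite $R$-module $M$. So $f$ is the composite of an isomorphism $T/J\cong T'/J$ and multiplication by an element of $R[J]$. Both preserve the labels.

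\emph{Case II: the other constituents.} Let $A$ be the image of $R[G]$ in $\End T\times\End T'$. The functor $H^1$ is exact on finite $A$-modules, so it is $H^1(A)\otimes_A-$ with $H^1(A)$ projective. It preserves the dimension of every simple module, so $H^1(A)$ is free of rank one. A generator $\xi$ gives isomorphisms $T\cong H^1(T)$ and $T'\cong H^1(T')$ which commute with $f$.

The adjugate $g^\dagger=\chi(g)g^{-1}$ preserves $A$. The cup product for $(a,b)\mapsto a^\dagger b$ defines $w=\xi\cup\xi\in H^2(\BZ_p(1))\otimes A=A$. On $T$ and on $T'$, the Tate pairing becomes $x\wedge wy$. It is symmetric and perfect, so $w$ has trace zero and the isotropic lines are its eigenlines. Say $w$ acts by the units $\pm c$ on $H^1_\pm(T)$, and by $\pm c'$ on $H^1_\pm(T')$. As $f$ commutes with $w$, its off-diagonal components are killed by $c+c'$.

So it suffices to show that $\ov c=\ov c'$. If $\ov T$ is irreducible, then $\ov T\cong\ov T'$. Otherwise, for a subcharacter $\ov\delta$, the line $H^1(\ov\delta)$ has label $\ov\delta(-1)$ by Lemma~\ref{lifts} ii). So $\ov c$ and $\ov c'$ both equal the scalar by which $w$ acts on the even constituent.

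\subsection{Fields}\label{ss:fields}
Let $(L,V)$ be generic. If $\delta\ne\chi$ is a subcharacter, then $H^1(\delta)$ is an isotropic line in $H^1(V)$.

\begin{lem}\label{rule}
If $V$ has a generic lattice $T$ and a subcharacter $\delta\ne\chi$, then $H^1(\delta)=H^1_{\delta(-1)}(T)[1/p]$.
\end{lem}
\begin{proof}
By Lemma~\ref{lifts} ii), it suffices to show that the reduction $\ell$ of $H^1(\delta)\cap H^1(T)$ depends only on $\ov T$ and $\ov\delta$. If $\ov\delta\ne\omega$, then $\ell=H^1(\ov\delta)$.

Otherwise write $\delta=\chi\xi$ with $\xi$ as in Lemma~\ref{obs}. Choose a basis of $T$ with $gv_1=\delta(g)v_1$ and $gv_2=\xi(g)^{-1}v_2+c(g)v_1$. The cocycle $c\bmod\varpi^n$ lifts to $\CO(\chi\xi^2)$. By Lemma~\ref{obs}, it also lifts to a cocycle $c'$ in $\CO(\chi\xi)$. Then
\[g\mapsto\varpi^{-n}\big((g-1)v_2-c'(g)v_1\big)\]
defines a class in $H^1(\delta)\cap H^1(T)$, with image $-\ov\beta\ne0$ in $H^1(\BF)$. So $\ell$ is the isotropic line other than the image of $H^1(\omega)$.
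\end{proof}

If $V$ has no subcharacter congruent to $1$, it has a generic lattice. This needs an argument only when the residual constituents are $1$ and $\omega$. It then follows from Ribet's lemma \cite[Prop.~2.1]{Ri} if $V$ is irreducible, and by rescaling the extension class otherwise. We define $H^1_\pm(V)$ by such a lattice; the choice is immaterial by 2).

If $V$ has a subcharacter $\delta\equiv1$, no lattice is generic. We put $H^1_+(V)=H^1(\delta)$, and let $H^1_-(V)$ be the other isotropic line. Properties 1) and 3) are clear, and in all cases
\begin{equation}\label{allrule}
H^1(\delta)=H^1_{\delta(-1)}(V)\quad\text{for every subcharacter }\delta\ne\chi .
\end{equation}

As for 2), isomorphisms preserve the labels. A map of rank one has a kernel $\delta$ and image $\delta'=\chi/\delta$, neither of which is $1$ or $\chi$. It kills $H^1(\delta)$ and lands in $H^1(\delta')$. These have opposite labels by \eqref{allrule}, which proves 2).

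As for 4), let $V$ be de Rham with no generic lattice. A de Rham extension whose subcharacter has the smaller weight splits, so $V$ has a subcharacter $\delta$ of weight $k$. We have $\delta\ne\chi$, which excludes \eqref{split}. So $H^1_{\rm f}(V)=H^1(\delta)$ and $\varepsilon(V)=(\delta\chi^{-k})(-1)$. Now 4) follows from \eqref{allrule}.

This completes the proof of existence.

\subsection{Uniqueness}
Let $R^\square$ be the framed deformation ring of $\ov T$ with determinant $\chi$. It is a $p$-torsion free domain of relative dimension six \cite[Thm.~1.5]{BIP}. Call a crystalline representation \emph{regular} if the ratio of its Frobenius eigenvalues is not $1$ or $p^{\pm1}$. We use three standard facts on trianguline representations.
\begin{itemize}
\item[a)] Framed trianguline lifts with parameter $(\delta,\chi/\delta)$ form a rigid space which is smooth over the space of characters $\delta$, provided that $(\delta^2/\chi)^{\pm1}$ is not $x^{-i}$ or $x^i\chi$ for any $i\ge0$. Its tangent vectors are the first order trianguline deformations \cite[Thm.~2.6 and its proof]{BHS}, \cite{Ch13}.
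\item[b)] If $\delta$ is $x^k$ on $\BZ_p^\times$ and $0<v_p(\delta(p))<2k-1$, then such a lift is irreducible and crystalline \cite{CoTr}.
\item[c)] Every first order deformation of a regular irreducible crystalline representation is a sum of deformations which are trianguline for its two refinements \cite[Thm.~C]{Ch11}.
\end{itemize}

\begin{prop}\label{dense}
Let $\ov T$ be generic. The set $\Sigma$ of regular irreducible crystalline lifts with a given parity of $k$ is Zariski dense in $\operatorname{Spec}R^\square$.
\end{prop}
\begin{proof}
Consider a regular crystalline point with a parameter $\delta$ equal to $x^k$ on $\BZ_p^\times$ and of positive slope. Replace $k$ by large integers $k'\equiv k\bmod(p-1)p^n$, and move $\delta(p)$ slightly. By a) and b), regular irreducible crystalline points of the same parity are Zariski dense in all small neighbourhoods of the point in its trianguline space. This applies to both refinements of an irreducible point, and to the non-ordinary refinement of a nonsplit reducible point with $k\ge2$.

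We first show that $\Sigma\ne\emptyset$. The crystalline lifts of Lemma~\ref{lifts} are regular. They settle every case, except that of a nonsplit $\ov T$ with subcharacter $\ov\delta$ and the parity $(-1)^k=-\ov\delta(-1)$.

In this case take $\delta$ of negative weight as in Lemma~\ref{lifts} ii). The reduction of $H^1(\CO(\delta^2/\chi))$ is then the line spanned by the class of $\ov T$. Apply the first paragraph to a nonsplit extension with subcharacter $\chi/\delta$ and quotient $\delta$. For every $n$, we get a regular irreducible crystalline $V'$ over $L$, of the required parity, with trace $\equiv\delta+\chi/\delta\bmod\varpi^n$. By Ribet's lemma, $V'$ has a lattice whose reduction is nonsplit with subcharacter $\ov\delta$.

Diagonalize an element with distinct residual eigenvalues. Modulo $\varpi^n$, the diagonal matrix entries are then $\delta$ and $\chi/\delta$, so products of upper and lower entries vanish. Some upper entry is a unit. Hence the lattice is an extension of $\chi/\delta$ by $\delta$ modulo $\varpi^n$. If $\varpi^{n-1}$ kills $H^2(\CO(\delta^2/\chi))$, its residual class lifts to $H^1(\CO(\delta^2/\chi))$. So its reduction is $\ov T$.

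Finally, choose a point of $\Sigma$ at which the Zariski closure of $\Sigma$ is nonsingular. By the first paragraph, the tangent space of the closure contains both trianguline tangent spaces. By c) it is the whole tangent space, since twisting preserves trianguline deformations. As $R^\square$ is a domain, $\Sigma$ is dense.
\end{proof}

Suppose that a second decomposition satisfies 3) and 4). For the universal lift, its summand of sign $\pm$ agrees with $H^1_\pm$ at every crystalline point with $(-1)^k=\pm1$. By Proposition~\ref{dense}, the two agree over $R^\square$. By 3), they agree for all pairs of type i) and their base changes.

It remains to consider $V$ with a subcharacter $\delta\equiv1$. Let $V'$ be a nonsplit extension with subcharacter $\chi/\delta$ and quotient $\delta$. It has a generic lattice. By \eqref{allrule}, the map $V'\to V$ of rank one sends $H^1_+(V')$ onto $H^1(\delta)$. So 2) determines $H^1_+(V)$, and 1) determines $H^1_-(V)$. This completes the proof of Theorem~\ref{main}.\qed

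\end{document}
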